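\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\newtheorem*{cor5}{Corollary 5}

\begin{document}

\title{\textbf{The Variational Barban-Davenport-Halberstam Theorem\\ Without the Large Sieve}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We deduce the variational Barban-Davenport-Halberstam Theorem of A.~Lewko and M.~Lewko from the Siegel-Walfisz Theorem by a short elementary argument, which uses neither Dirichlet characters nor the large sieve. A small modification improves their bound $xQ\log^3(x)$ to $xQ\log(x)\log^2(2x/Q)$.
\end{abstract}

\section{Introduction}
For fixed coprime $a$ and $q$, the prime number theorem for arithmetic progressions says that
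\[\theta(x;q,a) := \sum_{\substack{p\le x\\ p\equiv a \bmod q}}\log(p) \sim \frac{x}{\phi(q)}.\]
On average over $a$ and $q$, the error can be controlled for moduli almost as large as $x$. This is the content of the following theorem, given here in Gallagher's form (see \cite[Chapter 29]{D}):

\begin{theorem}\label{thm:BDH} (Barban-Davenport-Halberstam)
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\left(\theta(x;q,a)-\frac{x}{\phi(q)}\right)^2\ll_A xQ\log(x).\]
\end{theorem}

At the price of two logarithms, Uchiyama \cite{U} allowed each progression its own endpoint:

\begin{theorem}\label{thm:U} (Uchiyama)
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\max_{y\le x}\left(\theta(y;q,a)-\frac{y}{\phi(q)}\right)^2\ll_A xQ\log^3(x).\]
\end{theorem}

Lewko and Lewko \cite[Theorem 4]{LL} allowed each progression its own partition, with no further loss. Write $\mathcal{P}_x$ for the set of partitions of $\{1,\ldots,\lfloor x\rfloor\}$ into intervals, $|I|$ for the number of integers in an interval $I$, and $\theta(I;q,a)$ for the sum of $\log(p)$ over the primes $p\equiv a \bmod q$ in $I$. Their main result is:

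\begin{theorem}\label{thm:main} (Lewko-Lewko)
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\max_{\pi\in\mathcal{P}_x}\sum_{I\in\pi}\left(\theta(I;q,a)-\frac{|I|}{\phi(q)}\right)^2\ll_A xQ\log^3(x).\]
\end{theorem}

The only earlier proof that we know of is the one in \cite{LL}. It reduces to dyadic intervals, expands in Dirichlet characters, passes to primitive characters, and splits the conductors into ranges. Large conductors are then treated by the multiplicative large sieve inequality, and small ones by a variational form of the Siegel-Walfisz Theorem.

We give a simpler proof, which keeps only the first of these steps. Everything after it is replaced by two elementary observations about the variance of the primes in a single interval. First, for large $q$, the mean of $r/\phi(r)$ over $r\le t$ governs the off-diagonal terms, and this mean never exceeds its limit as $t\to\infty$. Hence the variance is essentially at most its diagonal part. Second, the variance modulo $q$ is at most $p$ times the variance modulo $pq$. Hence small moduli need no estimate of their own. The one deep input is the ordinary Siegel-Walfisz Theorem, which \cite{LL} also requires. In particular, Theorems \ref{thm:BDH} and \ref{thm:U} are not used.

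Several ideas here are borrowed. The dyadic step is the argument of Rademacher and Menshov, applied to the square variation in \cite{LL2,LL}. For large moduli we use Hooley's divisor switching \cite{H}. Hooley relied on the large sieve for the remaining moduli. Harper \cite{Ha}, whose work is closest to our Lemma \ref{lem:large}, uses divisor switching to treat $Q/2<q\le Q$ and the full interval $[1,x]$ by elementary means. An inequality between the variances modulo $q$ and $pq$ is implicit in an identity of Harper and Soundararajan \cite[Section 2]{HS}. Enlarging a modulus by a prime and averaging over that prime is also a known way to prove monotonicity of large sieve constants; see Heath-Brown \cite{HB} and Young \cite{Y}, where the idea is attributed to Forti and Viola. Our contribution is to combine these devices so that the large sieve drops out, uniformly over all subintervals of $[1,x]$.

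Stopping the dyadic decomposition at length about $Q$ gives more:

\begin{theorem}\label{thm:sharp}
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\max_{\pi\in\mathcal{P}_x}\sum_{I\in\pi}\left(\theta(I;q,a)-\frac{|I|}{\phi(q)}\right)^2\ll_A xQ\log(x)\log^2(2x/Q).\]
\end{theorem}

For large $x$, the last factor is $\ll_A(\log\log(x))^2$. Theorem \ref{thm:sharp} therefore contains \cite[Theorem 5]{LL}, the bound $xQ\log^2(x)$ for partitions that do not depend on $a$, whose original proof rests on the Carleson-Hunt inequality. It also sharpens Theorem \ref{thm:U}. We claim no priority for that consequence, since \cite{LL} reports that Hooley announced a refinement of Theorem \ref{thm:U} for some $Q$.

Finally, let $p_i^{a,q}$ be the $i^{th}$ prime in the class $a$ modulo $q$. Motivated by a conjecture of Erd\H{o}s, Lewko and Lewko \cite[Corollary 8]{LL} bounded the following sum by $xQ\log^3(x)$. Their deduction now yields:

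\begin{corollary}\label{cor:gaps}
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\sum_{p_{i+1}^{a,q}\le x}\left(\frac{p_{i+1}^{a,q}-p_i^{a,q}}{\phi(q)}\right)^2\ll_A xQ\log(x)\log^2(2x/Q).\]
\end{corollary}

\section{Preliminaries}
We put $L:=\log(x)$. The hypothesis on $Q$ forces $L\ge1$, and our results are trivial for bounded $x$, so we take $x$ to be large in terms of $A$. The letter $p$ always denotes a prime. An \emph{interval} is a set of consecutive integers in $[1,x]$, and the empty set is allowed.

Let $b_n:=\log(n)$ for prime $n$ and $b_n:=0$ for all other $n$. We set
\[\theta(I):=\sum_{n\in I}b_n,\qquad w(I):=\sum_{n\in I}(1+b_n^2),\]
so that $|I|$ and $\theta(I)$ are both at most $w(I)$. It is convenient to define the error term and the variance using all residue classes, reduced or not:
\[E(I;q,a):=\theta(I;q,a)-\mathbf{1}_{(a,q)=1}\frac{|I|}{\phi(q)},\qquad V(I,q):=\sum_{a \bmod q}E(I;q,a)^2.\]

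We use the Siegel-Walfisz Theorem \cite[Chapter 22]{D} in the following standard form:

\begin{theorem}\label{thm:SW} (Siegel-Walfisz)
For $B>0$, $y\ge2$ and $(a,q)=1$,
\[\theta(y;q,a)=\frac{y}{\phi(q)}+O_B\left(y(\log(y))^{-B}\right).\]
\end{theorem}

No restriction on $q$ is needed, because for $q>(\log(y))^{2B+2}$ both $\theta(y;q,a)$ and $y/\phi(q)$ are trivially absorbed by the error term. Applying the theorem at the two ends of $I$, and noting that a class with $(a,q)>1$ contains at most one prime, we get
\begin{equation}\label{eq:SW}
E(I;q,a)\ll_B xL^{-B}\qquad\text{for all } I,\ q \text{ and } a.
\end{equation}
The case $q=1$ of Theorem \ref{thm:SW} (with Bertrand's postulate for bounded $t$) also gives
\begin{equation}\label{eq:cheb}
w([1,x])\ll xL,\qquad\qquad \sum_{t<p\le 2t}\frac{\log(p)}{p}\gg1\quad\text{for all } t\ge1.
\end{equation}

The other fact we need is a classical computation with Euler's function. Here $\mu$ is the M\"obius function and $C:=\sum_{d\ge1}\mu^2(d)/(d\phi(d))$.

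\begin{lemma}\label{lem:phi} For $t\ge0$ and $1\le R\le S$,
\[\sum_{r\le t}\frac{r}{\phi(r)}\le Ct\qquad\text{and}\qquad\sum_{R<q\le S}\left(\frac{C}{q}-\frac{1}{\phi(q)}\right)\ll R^{-\frac12}.\]
In particular, $\sum_{q\le x}1/\phi(q)\ll L$.
\end{lemma}

\begin{proof}
Since $r/\phi(r)=\sum_{d|r}\mu^2(d)/\phi(d)$, we have
\[Ct-\sum_{r\le t}\frac{r}{\phi(r)}=\sum_{d\ge1}\frac{\mu^2(d)}{\phi(d)}\left\{\frac td\right\}.\]
The fractional part $\{t/d\}$ lies between $0$ and $(t/d)^{1/2}$, so the right side is nonnegative and $O(t^{1/2})$. Nonnegativity is the first claim, and partial summation gives the second.
\end{proof}

\section{An Elementary Approach to the Variational Theorem}
The goal of this section is:

\begin{thm3}
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\max_{\pi\in\mathcal{P}_x}\sum_{I\in\pi}E(I;q,a)^2\ll_A xQ\log^3(x).\]
\end{thm3}

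We first estimate $V(I,q)$ on average over $q$ for a single interval $I$. Partitions enter only at the end.

\subsection{A Bound for Large Moduli}

\begin{lemma}\label{lem:large}
If $A>0$ and $xL^{-A}\le R\le S\le x$, then every interval $I$ satisfies
\[\sum_{R<q\le S}V(I,q)\ll_A S\,w(I).\]
\end{lemma}

\begin{proof}
Write $I=(u,v]$ with $u,v$ integers. In this proof $q$ always lies in $(R,S]$, and implied constants may depend on $A$. We use (\ref{eq:SW}) with the error $\eta:=xL^{-2A-1}$, chosen so that
\[\eta L\le S\qquad\text{and}\qquad \eta x/R\le S.\]

Since $\sum_{p|q}\log(p)\le L\ll\eta$, the sum of $\theta(I;q,a)$ over the reduced classes $a$ is $\theta(I)+O(\eta)=|I|+O(\eta)$. Expanding the square therefore gives
\[V(I,q)=\sum_{a\bmod q}\theta(I;q,a)^2-\frac{|I|^2}{\phi(q)}+O\left(\frac{\eta|I|}{\phi(q)}\right).\]
The first term is the sum of $b_nb_m$ over $n,m\in I$ with $n\equiv m\bmod q$. The pairs with $n=m$ contribute at most $w(I)$. For $m>n$ we write $m=n+qr$, where $1\le r\le x/R$. Summing over $q$, we obtain
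\begin{equation}\label{eq:expand}
\sum_q V(I,q)\le 2T-|I|^2\sum_q\frac1{\phi(q)}+O(S\,w(I)),\qquad
T:=\sum_{n\in I}b_n\sum_{r\le x/R}\ \sum_{q:\ qr\le v-n}b_{n+qr}.
\end{equation}

We now treat $r$ as the modulus. Fix $n$ and $r$. If the innermost sum in $T$ is nonempty, it runs over $q_0<q\le q_1$ for some integers $q_0,q_1$, and by (\ref{eq:SW}) it equals
\[\theta\big((n+q_0r,\,n+q_1r];\,r,n\big)\le(q_1-q_0)\frac{r}{\phi(r)}+O(\eta).\]
For an upper bound on $T$ we may thus replace every $b_{n+qr}$ by $r/\phi(r)$, at a total cost of $O(\theta(I)\eta x/R)=O(S\,w(I))$. We then sum over $r\le(v-n)/q$ using the first part of Lemma \ref{lem:phi}:
\[T\le\left(\sum_q\frac Cq\right)\sum_{n\in I}(v-n)b_n+O(S\,w(I)).\]
The sum over $q$ is $O(L)$, and (\ref{eq:SW}) with modulus $1$ gives
\[\sum_{n\in I}(v-n)b_n=\sum_{0\le j<|I|}\theta\big((u,u+j]\big)\le\frac{|I|^2}{2}+O(\eta|I|).\]
Inserting these bounds into (\ref{eq:expand}), we find that
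\[\sum_q V(I,q)\le|I|^2\sum_q\left(\frac Cq-\frac1{\phi(q)}\right)+O(S\,w(I)).\]
By the second part of Lemma \ref{lem:phi}, the first term on the right is $O(xR^{-1/2}|I|)$. This is $O(S\,w(I))$ because $R\ge x^{2/3}$.
\end{proof}

\subsection{A Passage from Small Moduli to Large Moduli}

\begin{lemma}\label{lem:small}
For every $R\ge1$ and every interval $I$,
\[\sum_{q\le R}V(I,q)\ll\log(2R)\sum_{R<m\le2R}V(I,m).\]
\end{lemma}

\begin{proof}
The class $a$ modulo $q$ splits into $p$ classes modulo $pq$. Exactly $\phi(pq)/\phi(q)$ of them are reduced if $(a,q)=1$, and none is reduced otherwise. In both cases,
\[E(I;q,a)=\sum_{j=0}^{p-1}E(I;pq,a+jq).\]
Applying the Cauchy-Schwarz inequality and summing over $a$ gives $V(I,q)\le p\,V(I,pq)$. Since $\sum_{p|m}\log(p)\le\log(2R)$ for $m\le 2R$, it follows that
\[\log(2R)\sum_{R<m\le2R}V(I,m)\ \ge\ \sum_{q\le R}\ \sum_{\frac Rq<p\le\frac{2R}q}V(I,pq)\log(p)\ \ge\ \sum_{q\le R}V(I,q)\sum_{\frac Rq<p\le\frac{2R}q}\frac{\log(p)}p.\]
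The last sum over $p$ is $\gg1$ by (\ref{eq:cheb}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $R:=Q/L$. Lemma \ref{lem:small}, followed by Lemma \ref{lem:large} with $A+1$ in place of $A$, shows that every interval $J$ satisfies
\begin{equation}\label{eq:interval}
\sum_{q\le Q}V(J,q)\ll L\sum_{R<q\le2R}V(J,q)+\sum_{R<q\le Q}V(J,q)\ll_A Q\,w(J).
\end{equation}

Let $\mathcal{D}$ be the family of dyadic intervals $((c-1)2^\ell,c2^\ell]$ with integers $c\ge 1$, $\ell\ge0$ and $c2^\ell\le x$. They have $k\ll L$ different lengths. Any interval $I$ is the disjoint union of its maximal dyadic subintervals. No three of these have the same length, for otherwise the dyadic parent of the middle one would lie in $I$. So there are at most $2k$ of them, and $E(I;q,a)$ is the sum of their error terms. Different members of a partition $\pi$ use different dyadic intervals, so the Cauchy-Schwarz inequality gives
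\[\sum_{I\in\pi}E(I;q,a)^2\le2k\sum_{J\in\mathcal{D}}E(J;q,a)^2.\]
The right side does not depend on $\pi$, and each integer lies in at most $k$ members of $\mathcal{D}$. By (\ref{eq:interval}) and (\ref{eq:cheb}), the sum in Theorem \ref{thm:main} is therefore at most
\[2k\sum_{J\in\mathcal{D}}\sum_{q\le Q}V(J,q)\ll_A kQ\sum_{J\in\mathcal{D}}w(J)\le k^2Q\,w([1,x])\ll xQL^3.\]
Theorem \ref{thm:main} is proved. \qed

\section{A Sharper Form of the Variational Theorem}
Short dyadic intervals can be avoided altogether, and this leads to:

\begin{thm4}
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\max_{\pi\in\mathcal{P}_x}\sum_{I\in\pi}E(I;q,a)^2\ll_A xQ\log(x)\log^2(2x/Q).\]
\end{thm4}

\begin{proof}
Let $h$ be the power of two in $(Q/2,Q]$, and let $\mathcal{D}_h$ consist of the $J\in\mathcal{D}$ with $|J|\ge h$. These have $k'\ll\log(2x/Q)$ different lengths. Let $\mathcal{K}$ be the partition of $[1,x]$ into consecutive blocks of $h$ integers, the last of which may be shorter.

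Fix coprime $a$ and $q$, and abbreviate $E(I;q,a)$ to $E(I)$. From an interval $I$ we remove those of its maximal dyadic subintervals that lie in $\mathcal{D}_h$. There are at most $2k'$ of them, and their union is the union of the full blocks inside $I$. What remains is at most two sets of the form $I\cap K$ with $K\in\mathcal{K}$. By the Cauchy-Schwarz inequality, every partition $\pi$ satisfies
\[\sum_{I\in\pi}E(I)^2\ll k'\sum_{J\in\mathcal{D}_h}E(J)^2+\sum_{K\in\mathcal{K}}\sum_{I\in\pi}E(I\cap K)^2.\]
Within one block the triangle inequality suffices:
\[\sum_{I\in\pi}|E(I\cap K)|\le\theta(K;q,a)+\frac{|K|}{\phi(q)}=E(K)+\frac{2|K|}{\phi(q)}.\]
Squaring this and using $\sum_K|K|^2\le xh$, we get
\[\max_{\pi\in\mathcal{P}_x}\sum_{I\in\pi}E(I)^2\ll k'\sum_{J\in\mathcal{D}_h}E(J)^2+\sum_{K\in\mathcal{K}}E(K)^2+\frac{xh}{\phi(q)^2}.\]
We now sum over the reduced classes $a$ and over $q\le Q$. By (\ref{eq:interval}), the first two terms contribute $\ll_A(k')^2Q\,w([1,x])\ll(k')^2xQL$. By Lemma \ref{lem:phi}, the third contributes $\ll xQL$.
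\end{proof}

The factor $xQ\log(x)$ cannot be reduced. Indeed, for the partition into single points, each prime $p\in(x/2,x]$ not dividing $q$ contributes at least $(\log(p)-1)^2$, so each modulus contributes $\gg xL$. Thus Theorem \ref{thm:sharp} gives the exact order of magnitude when $Q\gg x$, and loses at most $O_A((\log\log(x))^2)$ in the whole range.

\subsection{An Application to Gaps Between Primes}
We close with the deduction from \cite{LL}, applied to the improved bound.

\begin{cor5}
If $A>0$ and $x(\log(x))^{-A}\le Q\le x$, then
\[\sum_{q\le Q}\sum_{\substack{a\le q\\(a,q)=1}}\sum_{p_{i+1}^{a,q}\le x}\left(\frac{p_{i+1}^{a,q}-p_i^{a,q}}{\phi(q)}\right)^2\ll_A xQ\log(x)\log^2(2x/Q).\]
\end{cor5}

\begin{proof}
The gap from $2$ to $3$ arises only for $q=1$ and contributes $1$. For any other consecutive primes $p<p'\le x$ in a reduced class $a$ modulo $q$, let $I$ be the set of integers strictly between them. Then $\theta(I;q,a)=0$, and so
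\[|E(I;q,a)|=\frac{p'-p-1}{\phi(q)}\ge\frac{p'-p}{2\phi(q)}.\]
For fixed $a$ and $q$ these intervals are disjoint, so they all belong to one partition in $\mathcal{P}_x$. The claim follows from Theorem \ref{thm:sharp}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{D} H. Davenport, \emph{Multiplicative Number Theory}, third edition, Graduate Texts in Mathematics 74, Springer, 2000.

\bibitem{Ha} A. J. Harper, Simple Barban-Davenport-Halberstam type asymptotics for general sequences, arXiv:2412.19644.

\bibitem{HS} A. J. Harper and K. Soundararajan, Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions, arXiv:1602.01984.

\bibitem{HB} D. R. Heath-Brown, A mean value estimate for real character sums, \emph{Acta Arith.} 72 (1995), 235--275.

\bibitem{H} C. Hooley, On the Barban-Davenport-Halberstam theorem. I, \emph{J. Reine Angew. Math.} 274/275 (1975), 206--223.

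\bibitem{LL} A. Lewko and M. Lewko, A variational Barban-Davenport-Halberstam theorem, arXiv:1111.6190.

\bibitem{LL2} A. Lewko and M. Lewko, Estimates for the square variation of partial sums of Fourier series and their rearrangements, arXiv:1106.0871.

\bibitem{U} S. Uchiyama, The maximal large sieve, \emph{Hokkaido Math. J.} 1 (1972), 117--126.

\bibitem{Y} M. P. Young, The large sieve for self-dual Eisenstein series of varying levels, arXiv:2208.03358.

\end{thebibliography}

\end{document}
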